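\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\ssk{\smallskip}
\def\nin{\noindent}
\def\C{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\QQ{{\mathcal Q}}
\def\RR{{\mathcal R}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\Si{\Sigma}
\def\Ht{\widetilde{H}}
\def\Y{\widetilde{Y}}
\def\Z{\widetilde{Z}}
\def\ch{{\rm ch}}
\def\dv{{\rm div}}
\def\lk{{\rm lk}}
\def\rk{{\rm rk}}

\begin{document}
\title[A local-global principle for Milnor cohomology]
{A local-global principle for the first Milnor cohomology of line
arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a local-global principle for the cubic monodromy part of the
first Milnor cohomology of a complex line arrangement. Under a
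numerical inequality, a cocycle of the Aomoto complex modulo 3 comes
from the Milnor fiber if and only if an explicit linking class
vanishes. We deduce the formula conjectured by Papadima and Suciu for
the cubic eigenvalues when the arrangement can be deformed to its
complex conjugate, or is defined over a field not containing
$\sqrt{-3}$, and has enough double points or few points of
multiplicity $6,9,\dots$. The multiplicities are not bounded, and the
hypotheses always hold in the real case. The proof uses Bogomolov's
instability theorem for a bundle of rank 3.
\end{abstract}
\keywords{line arrangement, Milnor fiber, monodromy, Bogomolov
instability}
\subjclass[2020]{32S22, 32S55, 14J60}
\maketitle

\centerline{\bf Introduction}

\bs
Let $f=l_1\cdots l_d$ be a reduced product of linear forms on $\C^3$.
Let $D_i\subset\C^3$ and $Z_i\subset Y:=\P^2$ be the plane and the line
defined by $l_i$, and set $Z=\bigcup_iZ_i$. We assume throughout that
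the lines are not all concurrent. Let $F_f=f^{-1}(1)$ be the Milnor
fiber, and $b_1(F_f)_{\lambda}$ the dimension of the
$\lambda$-eigenspace of the monodromy on $H^1(F_f,\C)$. It is an old
question whether these numbers are determined by the intersection
lattice. (The question for arrangements in $\C^n$ reduces to this one by
a general linear section.) The formula of N.~Budur, A.~Dimca and
M.~Saito ([BDS], Th.~2) expresses them as superabundances of linear
systems, which may a priori depend on the position of the multiple
points.

Recently B.~Xie, C.~Yu and Z.~Zheng [XYZ] showed that only eigenvalues
of order at most 5 can occur. We study $\theta:=\exp(2\pi i/3)$, which
accounts, with its conjugate, for all the known infinite families with
nontrivial monodromy.

For a singular point $y$ of $Z$, set $I_y=\{i\mid y\in Z_i\}$ and
$m_y=|I_y|$. Let $n_m$ be the number of points with $m_y=m$, and set
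$\Si_3=\{y\mid m_y\in3\ZZ\}$. A map $\phi:\{1,\dots,d\}\to\FF_3$ is
called a {\it cocycle} if
$$\textstyle\sum_{i\in I_y}\phi(i)=0\,\,\,(y\in\Si_3),\qquad
\phi\,\,\hbox{is constant on}\,\,I_y\,\,\,(y\notin\Si_3).$$
The cocycles form a vector space of dimension $\beta_3+1$, where
$\beta_3$ is the first Betti number of the Aomoto complex modulo 3, see
[PS2], Lemma~3.1. One has $b_1(F_f)_{\theta}\le\beta_3$ by [CO], [PS1],
and S.~Papadima and A.~Suciu conjectured ([PS2], Conj.~1.9) that
$$b_1(F_f)_{\theta}=\beta_3.\leqno(0.1)$$
They proved (0.1) in case $n_6=n_9=\cdots=0$, following earlier work of
A.~Libgober [Li]. In that case every nonconstant cocycle is a 3-net, so
that its three classes of lines lie in a pencil. This fails in general,
see Example~(4.1). Moreover the analogue of (0.1) for the prime 2 is
false, even for real arrangements [Yo].

Let $\phi$ be a nonconstant cocycle. We call $\phi(i)$ the color of
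$Z_i$, and set $f_j=\prod_{\phi(i)=j}l_i$ for $j\in\FF_3$. We say that
$\phi$ is {\it solvable} if there are homogeneous polynomials $g_j$, not
all zero, with $\deg f_jg_j^3$ independent of $j$ and
$$f_0g_0^3+f_1g_1^3+f_2g_2^3=0.\leqno(0.2)$$
The relation between such equations and the monodromy goes back to [CL],
[Li]. We need it in the following form.

\ms\nin
{\bf Proposition~1.} {\it The number of solvable nonconstant cocycles is
$3^{b+1}-3$, where $b=b_1(F_f)_{\theta}$.}

\ms
So (0.1) asks for rational points on certain cubic curves over the
function field of $\P^2$. We now introduce the local conditions. Set
$$\Si^{\phi}=\{y\mid\phi\,\,\hbox{is not constant on}\,\,I_y\}\subset
\Si_3,\qquad T^{\phi}=\{y\in\Si^{\phi}\mid m_y=3\}.$$
Equation (0.2) can always be solved along a single line. Indeed, by
(1.1) there is a homogeneous rational function $s_i$ on $D_i$, unique up
to a cube root of unity, such that
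$$s_i^3=-f_{j+1}/f_{j-1}\quad\hbox{on}\,\,D_i,\quad\hbox{where}\,\,
j=\phi(i).$$
Fix a vector in $\C^3$ representing each $y$. Then $s_i(y)\in\C^*$ is
defined for $i\in I_y$ if $y\notin\Si^{\phi}$ or $y\in T^{\phi}$. For a
set $S$ with $\Si^{\phi}\subset S\subset\Si_3$, we say that $\phi$ is
{\it split off} $S$ if the $s_i$ can be chosen so that
$$s_i(y)=s_{i'}(y)\,\,\,(y\notin S,\,\,i,i'\in I_y),\qquad
\textstyle\prod_{i\in I_y}s_i(y)=1\,\,\,(y\in T^{\phi}).\leqno(0.3)$$
These equalities hold automatically up to cube roots of unity. So the
obstruction is a class in a finite group of exponent 3, see (3.1). Our
main result is the following.

\ms\nin
{\bf Theorem~1.} {\it Let $\phi$ be a nonconstant cocycle.

\ssk\nin
{\rm (i)} Assume that $\phi$ is split off $S$, where
$\Si^{\phi}\subset S\subset\Si_3$, and that
$$\textstyle\sum_{y\in S}m_y^2<d^2+3\,|T^{\phi}|.\leqno(0.4)$$
Then $\phi$ is solvable.

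\ssk\nin
{\rm (ii)} Conversely, if $\phi$ is solvable, then it is split off
$\Si_3$.}

\ms
Together with Proposition~1, this replaces the superabundances by a
finite calculation with cube roots of unity.

\ms\nin
{\bf Corollary~1.} {\it Assume every nonconstant cocycle satisfies
$(0.4)$ with $S=\Si_3$. Then the number of nonconstant cocycles split
off $\Si_3$ is $3^{b+1}-3$, where $b=b_1(F_f)_{\theta}$.}

\ms
To get a combinatorial statement we take $S=\Si^{\phi}$. Let $\RR$ be
the realization space, i.e.\ the space of $d$-tuples of linear forms
having the same labeled intersection lattice as $(l_1,\dots,l_d)$. Field
automorphisms of $\C$ act on it through the coefficients. Consider the
condition

\ms\nin
$(0.5)$\quad There is $\sigma\in{\rm Aut}(\C)$ with
$\sigma(\theta)\ne\theta$ such that $(l_i)$ and $(\sigma l_i)$ belong to
the same connected component of $\RR$.

\ms\nin
It is satisfied if $\RR$ is connected, if $Z$ is lattice isotopic to its
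complex conjugate, or if the $l_i$ are defined over a field not
containing $\sqrt{-3}$.

\ms\nin
{\bf Theorem~2.} {\it Assume $(0.5)$ and one of the following two
inequalities$\,:$
$$\textstyle\sum_{k\ge2}3k\,n_{3k}<d+\sum_{m\notin3\ZZ}m(m-1)\,n_m,
\leqno(0.6)$$
$$\textstyle\sum_{k\ge2}n_{3k}<2d/3.\leqno(0.7)$$
Then $b_1(F_f)_{\theta}=\beta_3$. If moreover $d$ is prime to $10$, the
characteristic polynomial of the monodromy on $H^1(F_f,\C)$ is}
$$(t-1)^{d-1}(t^2+t+1)^{\beta_3}.\leqno(0.8)$$

\ms\nin
{\bf Corollary~2.} {\it If the $l_i$ are real, then
$b_1(F_f)_{\theta}=\beta_3$. The characteristic polynomial is $(0.8)$ if
in addition $d$ is odd or $\sum_{k\ge2}(2k)^2n_{2k}<d^2$.}

\ms
These results do not settle (0.1) for all complex arrangements. What
remains open is described in Remarks~(4.2).

The proof of Theorem~1(i) is in the spirit of Reider's method [Re].
Along each line the cubic curve (0.2) degenerates to three concurrent
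lines, and $s_i$ selects one of them. We use these to modify a bundle of
rank 3 on a triple covering of the plane. Inequality (0.4) says exactly
that the discriminant of the new bundle is negative. A destabilizing
subsheaf then gives either a rational point or a rational tangent line
of the cubic curve.

\ms
Section~1 relates (0.2) to the Milnor fiber, and contains the proofs of
Proposition~1 and Theorem~1(ii). The bundle is constructed in Section~2,
where Theorem~1(i) is proved. Theorem~2 and Corollary~2 are deduced in
Section~3, and Section~4 has an example and some remarks.

\bs\bs
\centerline{\bf 1. Cocycles and orbifold pencils}

\bs\nin
{\bf 1.1.~Congruences.}
For a map $\phi:\{1,\dots,d\}\to\FF_3$, let $m_{j,y}$ be the number of
lines of color $j$ through $y$, and set $d_j=\deg f_j$. The cocycle
condition at $y\in\Si_3$ is equivalent to
$$m_{0,y}\equiv m_{1,y}\equiv m_{2,y}\mod3.\leqno(1.1.1)$$
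Let $\phi$ be a nonconstant cocycle, and $\phi(i)=j$. The restriction of
$f_{j+1}/f_{j-1}$ to $D_i$ is a constant times a product of linear
forms, one for each $y\in Z_i\cap\Si^{\phi}$, with exponents
$m_{j+1,y}-m_{j-1,y}$. So it is a cube, and $s_i$ exists. Taking degrees
we get $d_{j+1}\equiv d_{j-1}$. Since at least two colors occur, it
follows that
$$d_0\equiv d_1\equiv d_2\mod3.\leqno(1.1.2)$$
If $d\notin3\ZZ$, there is thus no nonconstant cocycle, and
$b_1(F_f)_{\theta}=0$ because the order of the monodromy divides $d$. So
we assume $d\in3\ZZ$ in Sections 1 and 2.

\ms\nin
{\bf 1.2.~The triple covering.}
Fix a linear form $h$ such that $H=\{h=0\}$ contains no singular point
of $Z$, and represent these points by vectors with $h=1$. Set
$K=\C(Y)$. Let $z^3=f/h^d$, and let $\tau$ be the generator of
${\rm Gal}(K(z)/K)$ with $\tau^*z=\theta z$.

For $S\subset\Si_3$, let $\Y\to Y$ be the blow-up along $S$, with
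exceptional curves $E_y$. Let $\Z_i$, $\Z$ be the proper transforms of
$Z_i$, $Z$, and $\Ht$ the pull-back of $H$. Let $X'$ be the
normalization of $\Y$ in $K(z)$. It is branched exactly along $\Z$, and
is smooth except over the singular points of $Z$ outside $S$. Let $X$ be
its minimal resolution, with the projection $\rho:X\to\Y$.

The part of $X$ over $Y\setminus Z$ is the quotient of $F_f$ by the cube
of the monodromy. Since $H^1(F_f)_{\theta}\oplus H^1(F_f)_{\bar\theta}$
is pure of weight 1 (see [BDS], (2.5.3)) and $Y$ is rational, this sum
is identified with $H^1(X,\C)$. Hence
$$\dim H^0(X,\Omega_X^1)=b:=b_1(F_f)_{\theta}.\leqno(1.2.1)$$

The next lemma rests on the familiar bound for the invariant lines of a
foliation by its inflection curve, see [Pe].

\ms\nin
{\bf Lemma~1.3.} {\it We have $\tau^*\omega=\theta\omega$ for any
$\omega\in H^0(X,\Omega_X^1)$.}

\ms\nin
{\it Proof.} There is no nonzero invariant form. So if the assertion is
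false, there is $\omega\ne0$ with $z\omega$ invariant. Then
$\eta=h^{d/3}z\omega$ is a section of $\Omega_Y^1(d/3)$, which we view
as a polynomial 1-form on $\C^3$. It is the contraction of the volume
form with the Euler field and a vector field $\xi$ having coefficients
of degree $d/3-2$. Since $\omega$ is closed, we have
$3f\,d\eta=df\wedge\eta$. So $l_i$ divides $dl_i\wedge\eta$, and hence
divides $\xi l_i$ and $\xi^2l_i$.

Let $x$ be the vector of coordinates. The polynomial
$\det(x,\xi x,\xi^2x)$ has degree $d-6$ and is divisible by $f$. So it
vanishes, and the leaves of $\eta$ are lines. Only one of them passes
through a general point, so they form a pencil. Thus
$\eta=g\,(l\,dl'-l'dl)$ for a polynomial $g$ and linear forms $l,l'$.
The closedness of $\omega=f^{-1/3}\eta$ now means that $g^3/f$ is a
rational function of $l,l'$. As $f$ is reduced, every $l_i$ occurs in it
with nonzero exponent. So the $Z_i$ are concurrent, a contradiction.

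\ms\nin
{\bf 1.4.~Morphisms to an elliptic curve.}
Consider the smooth cubic curve
$$\Gamma=\{u_0u_1u_2=w^3,\,\,u_0+u_1+u_2=0\}\subset\P^3,$$
with the automorphism $\tau$ multiplying $w$ by $\theta$. Its fixed
points are $P_j=\{u_j=w=0\}$. With $P_0$ as origin they form a subgroup,
which we identify with $\FF_3$ by $P_j\mapsto j$. We have
${\rm End}\,\Gamma=\ZZ[\tau]\cong\ZZ[\theta]$.

Let $M$ be the $\ZZ[\tau]$-module of $\tau$-equivariant morphisms
$X\to\Gamma$. By Lemma~(1.3), $\tau$ acts on the tangent space of the
Albanese variety of $X$ by the same scalar as on that of $\Gamma$. As
$\ZZ[\theta]$ is a principal ideal domain, this variety is equivariantly
isomorphic to $\Gamma^b$. Using a fixed point of $\tau$ as a base point
of $X$, we get
$$M\cong\FF_3\oplus\ZZ[\tau]^b,\qquad M/(1-\tau)M\cong\FF_3^{b+1}.
\leqno(1.4.1)$$
The curve in $X$ dominating $Z_i$ is fixed pointwise by $\tau$. So
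$\psi\in M$ maps it to some $P_j$, and we set $\phi_{\psi}(i)=j$. This
defines a homomorphism
$$M/(1-\tau)M\to\FF_3^d,\qquad\psi\mapsto\phi_{\psi}.\leqno(1.4.2)$$

Assume $\psi$ is nonconstant. Then $(u_0:u_1:u_2)$ pulls back to
$p=(p_0:p_1:p_2)$, where the $p_j$ are pairwise coprime forms of the
same degree with sum zero. Since $\psi^*(w/u_0)\in zK$, the quotient
$p_0p_1p_2/f$ is a cube. Hence
$$p_j=f_jg_j^3,\leqno(1.4.3)$$
where the $f_j$ are defined by the coloring $\phi_{\psi}$.

Conversely, take a solution of (0.2) for a nonconstant $\phi$. No $g_j$
vanishes, since $f_{j+1}/f_{j-1}$ is not a cube. Divide the $g_j$ by
their greatest common divisor. Then the three terms are coprime, since a
common prime factor would divide two of the $g_j$, and then the third
because $f$ is reduced. So (1.4.3) defines an equivariant rational map
$\psi$ from $X$ to $\Gamma$. It is a morphism as $X$ is smooth, and
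$\phi_{\psi}=\phi$.

\ms\nin
{\bf Lemma~1.5.} {\it Take $S=\Si_3$, and let $\psi\in M$ be
nonconstant. Then $p$ is a morphism $\Y\to\P^1$, and $\phi_{\psi}$ is a
cocycle.}

\ms\nin
{\it Proof.} Let $y\notin\Si_3$ be a singular point of $Z$. If we blow
it up, the covering is totally ramified along the exceptional curve, and
has only cyclic quotient singularities over it. So the curves of $X$
over $y$ are rational, and are contracted by $\psi$. Thus $\psi$
descends to a morphism on $X'$, and $p$ is a morphism on $X'/\tau=\Y$.

In particular at most one $p_j$ vanishes at $y\notin\Si_3$, so that
$\phi_{\psi}$ is constant on $I_y$. Let $y\in\Si_3$. If $p$ is constant
on $E_y$, then $\phi_{\psi}$ is again constant on $I_y$. Otherwise the
$p_j$ have the same multiplicity at $y$. In both cases (1.1.1) holds.

\ms\nin
{\bf 1.6.~Proof of Proposition~1.}
By (1.4) and Lemma~(1.5), the image of (1.4.2) consists of the three
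constants and the solvable nonconstant cocycles. By (1.4.1) it remains
to show that (1.4.2) is injective.

Let $\psi$ be nonconstant with $\phi_{\psi}=0$. Then
$p_1/p_2=(g_1/g_2)^3$. Let $\Gamma'\to\Gamma$ be the covering obtained
by adjoining a cube root of $u_1/u_2$. It is connected and \'etale,
since $\dv(u_1/u_2)=3P_1-3P_2$. Extend $\tau$ to $\Gamma'$ so as to fix
the cube root. Then $\psi$ lifts equivariantly to $\Gamma'$. The points
over $P_0$ are fixed by $\tau$. Taking one of them as origin, we have
$(\Gamma',\tau)\cong(\Gamma,\tau)$, and the covering becomes an
endomorphism of degree 3, that is, a unit times $1-\tau$. Hence
$\psi\in(1-\tau)M$, and Proposition~1 is proved.

\ms\nin
{\bf 1.7.~Proof of Theorem~1(ii).}
Write $\phi=\phi_{\psi}$ with $g_j$ as in (1.4.3), and take
$s_i=(g_{j-1}/g_{j+1})|_{D_i}$ for $j=\phi(i)$. If $y\in Z_i$ is not in
$\Si_3$, then $g_{j\pm1}(y)\ne0$ by Lemma~(1.5). This gives the first
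condition of (0.3).

Let $y\in T^{\phi}$, and let $a_j$ be the value $s_i(y)$ for the line of
color $j$ through $y$. Let $\bar f_j,\bar g_j$ be the initial forms at
$y$ in the chart $h=1$. By Lemma~(1.5), the binary forms
$\bar f_j\bar g_j^3$ have the same degree, have sum zero, and have no
common zero on $E_y$. So $a_j$ is the value of
$\bar g_{j-1}/\bar g_{j+1}$ at the zero of the linear form $\bar f_j$.
Replacing $(\bar f_j,\bar g_j)$ with $(c_j^3\bar f_j,c_j^{-1}\bar g_j)$
does not change $a_0a_1a_2$, and we may assume $\sum_j\bar f_j=0$.

The Fermat cubic $\sum_jx_j^3=0$ then maps to $E_y$ by $\bar f_j=x_j^3$,
and $(x_j)\mapsto(x_j\bar g_j)$ is a morphism from the Fermat cubic to
itself. It sends the flex $\{x_j=0,\,x_{j-1}=-x_{j+1}\}$ to the flex
$\{x_j=0,\,x_{j-1}=-a_jx_{j+1}\}$. The first three flexes are collinear,
so their sum is zero when one of them is the origin. The morphism is a
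homomorphism followed by a translation by a 3-torsion point. So the
three images also have sum zero, and are collinear. This means that
$a_0a_1a_2=1$, which is the second condition of (0.3).

\bs\bs
\centerline{\bf 2. An unstable bundle of rank 3}

\bs\nin
{\bf 2.1.~The cubic form.}
Let $\phi$ be split off $S$, and fix $s_i$ satisfying (0.3). We use the
notation of (1.2) for this $S$. Setting $h=1$, we regard $f_j$ as an
element of $K$, and $s_i$ as a rational function on $Z_i$. The divisors
$C_j=\sum_{\phi(i)=j}\Z_i$ are pairwise disjoint, since
$S\supset\Si^{\phi}$. By (1.1.1--2) we can define integral divisors $N$,
$G_j$ on $\Y$ by
$$\textstyle N=d_0\Ht-\sum_{y\in S}m_{0,y}E_y,\qquad
3G_j=(d_0-d_j)\Ht+\sum_{y\in S}(m_{j,y}-m_{0,y})E_y.$$
Then
$$\dv f_j=C_j+3G_j-N.\leqno(2.1.1)$$
Set $\V=\bigoplus_j\OO_{\Y}(G_j)\subset K^3$. By (2.1.1) the cubic form
$$\Phi(g)=f_0g_0^3+f_1g_1^3+f_2g_2^3$$
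is a section of ${\rm Sym}^3\V^{\vee}\otimes\OO_{\Y}(N)$. We have to
find a nontrivial zero of $\Phi$ in $K^3$. This suffices, since we can
then clear the denominators and homogenize using (1.1.2).

Near $C_j$ the function $-f_{j+1}/f_{j-1}$ generates
$\OO_{\Y}(3G_{j-1}-3G_{j+1})$. Its cube roots in
$\OO_{C_j}(G_{j-1}-G_{j+1})$ form an \'etale triple covering of $C_j$.
By the first condition of (0.3), the $s_i$ with $\phi(i)=j$ give a
continuous section of this covering. Such a section is algebraic. So the
$s_i$ glue to a generator $s$ of $\OO_{C_j}(G_{j-1}-G_{j+1})$, also at
the singular points of $C_j$. We get a surjection
$$u:\V\to\QQ:=\textstyle\bigoplus_j\OO_{C_j}(G_{j-1}),\qquad
u(g)=g_{j-1}-s\,g_{j+1}\,\,\,\hbox{on}\,\,C_j.$$
On $C_j$ the form $\Phi$ becomes $f_{j-1}(g_{j-1}^3-s^3g_{j+1}^3)$.
Hence
$$\Phi\,\,\hbox{vanishes identically on}\,\,
{\rm Ker}(u:\V|_{\Z}\to\QQ).\leqno(2.1.2)$$

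For $y\in T^{\phi}$, the supports of the $G_j$ are disjoint from $E_y$,
and $\V|_{E_y}=\OO_{E_y}^3$. Let $a_j$ be as in (1.7). By the second
condition of (0.3), the equations $v_{j-1}=a_jv_{j+1}$ $(j\in\FF_3)$
have a nonzero solution $v(y)\in\C^3$. So
$$v(y)\,\,\hbox{is a nowhere vanishing section of}\,\,\V|_{E_y}\,\,
\hbox{killed by}\,\,u.\leqno(2.1.3)$$

\ms\nin
{\bf 2.2.~Elementary transformations.}
Summing (2.1.1) over $j$ and using $z^3=f_0f_1f_2$, we see that
$\rho^*\Z$ is divisible by 3. As the $C_j$ are disjoint, we have
$\rho^*C_j=3B_j$ with disjoint effective divisors $B_j$ on $X$. Set
$$B=B_0+B_1+B_2,\qquad E=\textstyle\sum_{y\in T^{\phi}}\rho^*E_y,\qquad
\nu=|T^{\phi}|.$$
Then $E$ is a smooth curve having no component in common with $B$. Since
$\deg\rho=3$,
$$3B^2=d^2-\textstyle\sum_{y\in S}m_y^2,\quad
B\cdot E=\rho^*N\cdot E=-E^2=3\nu,\quad B\cdot\rho^*\Ht=d.
\leqno(2.2.1)$$
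The scheme $2B$ is contained in $\rho^*\Z$. So $\rho^*\QQ|_{2B}$ is a
line bundle on it, and
$$\W:={\rm Ker}\bigl(\rho^*\V\to\rho^*\QQ|_{2B}\bigr)$$
is a locally free subsheaf of $K(z)^3$ of rank 3, which is stable by
$\tau$.

As $E$ meets $B$ properly, $\W|_E$ is the kernel of
$\rho^*\V|_E\to\rho^*\QQ|_{2B\cap E}$. By (2.1.3) the $v(y)$ define a
section $v$ of $\W|_E$. It vanishes nowhere, because this is true for
its image in $\rho^*\V|_E$. Define
$$\W':={\rm Ker}\bigl(\W\to\W|_E/\OO_Ev\bigr).$$
This is again locally free, and there is an exact sequence
$$0\to\W(-E)\to\W'\to\OO_E\to0.\leqno(2.2.2)$$

For a bundle of rank 3, let $\Delta=6c_2-2c_1^2=\ch_1^2-6\,\ch_2$ denote
its discriminant.

\ms\nin
{\bf Lemma~2.3.} {\it We have
$\Delta(\W')=2\bigl(\sum_{y\in S}m_y^2-d^2-3\nu\bigr)$.}

\ms\nin
{\it Proof.} Set $\ch'=\ch\cdot\exp(-\rho^*N/3)$. The discriminant is
unchanged if $\ch$ is replaced with $\ch'$. By (2.1.1), the class of
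$\rho^*(G_j-N/3)$ is $-B_j$. Since $B_j\cdot B_{j'}=0$ for $j\ne j'$, we
get
$$\ch'(\W)=\textstyle\sum_j\bigl(e^{-B_j}-e^{-B_{j-1}}(1-e^{-2B_j})
\bigr)=3-3B+\frac52B^2.\leqno(2.3.1)$$
By (2.2.1) we then have
$$\ch'(\W(-E))=3-3B-3E+\textstyle\bigl(\frac52B^2+\frac92\nu\bigr),
\qquad\ch'(\OO_E)=E+\frac12\nu.$$
So (2.2.2) gives $\ch'_1(\W')=-3B-2E$ and
$\ch'_2(\W')=\frac52B^2+5\nu$. Therefore
$$\Delta(\W')=(9B^2+36\nu-12\nu)-(15B^2+30\nu)=-6B^2-6\nu,$$
and we conclude by (2.2.1).

\ms\nin
{\bf 2.4.~The destabilizing subspace.}
We use Bogomolov's theorem in the following form, see [Bo] and [HL],
Th.~7.3.3. If a vector bundle $\W'$ on a smooth complex projective
surface has negative discriminant, it has a nonzero subsheaf $\G'$ of
smaller rank such that the class
$$\gamma=c_1(\G')/\rk\,\G'-c_1(\W')/\rk\,\W'$$
satisfies $\gamma^2>0$ and has positive degree on ample divisors. By the
Hodge index theorem, $\gamma$ then has positive degree on every nef and
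big divisor.

For a nonzero torsion-free sheaf $\G$ on $X$, set
$\mu(\G)=\ch'_1(\G)\cdot\rho^*\Ht/\rk\,\G$. As $E\cdot\rho^*\Ht=0$, we
have $\mu(\W')=\mu(\W)=-d$ by (2.3.1).

Assume (0.4). Then $\Delta(\W')<0$ by Lemma~(2.3). So $\W'$, and hence
$\W$, has a subsheaf with $\mu>-d$. The slopes of the subsheaves of $\W$
are bounded above, and belong to $\frac16\ZZ$. Among the saturated
subsheaves of maximal slope, let $\G$ be one of maximal rank $r$. Then
$r=1$ or $2$. Since $\rho^*\Ht$ is nef, a sum of two subsheaves of
maximal slope has maximal slope, and so has its saturation. Hence $\G$
is unique, and is stable by $\tau$. By Galois descent its generic fiber
is $V\otimes_KK(z)$ for a subspace $V\subset K^3$ of dimension $r$.

Set $\F=\V\cap V$. It is saturated in $\V$, hence locally free. Define
$$a=rd_0-3\,c_1(\F)\cdot\Ht,\qquad
J=\{i\mid u\,\,\hbox{vanishes on}\,\,\F|_{\Z_i}\}.$$
Then $\ch'_1(\rho^*\F)\cdot\rho^*\Ht=-a$. To calculate $\mu(\G)$ we may
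neglect the curves which are contracted in $Y$. At the generic point of
any other curve, $\rho^*\F$ is a subbundle of $\rho^*\V$, and $\G$ is
the kernel of $\rho^*\F\to\rho^*\QQ|_{2B}$. The curve dominating $Z_i$
has multiplicity 1 in $B$, and degree 1 with respect to $\rho^*\Ht$. At
its generic point the last morphism is zero if $i\in J$, and is
surjective onto a module of length 2 otherwise. Thus
$$r\mu(\G)=-a-2(d-|J|).$$
As $\mu(\G)>-d$, $r\le2$ and $|J|\le d$, we obtain
$$a<2|J|-(2-r)d\le r|J|.\leqno(2.4.1)$$

\ms\nin
{\bf 2.5.~Proof of Theorem~1(i).}
By (2.1.2), the restriction of $\Phi$ to $\F$ vanishes along $\Z_i$ for
$i\in J$. So it is a section of
$${\rm Sym}^3\F^{\vee}\otimes\OO_{\Y}(N'),\quad\hbox{where}\,\,\,
N'=N-\textstyle\sum_{i\in J}\Z_i,\quad N'\cdot\Ht=d_0-|J|.$$

If $r=1$, this is a line bundle whose degree on $\Ht$ is $a-|J|$. The
degree is negative by (2.4.1), and $\Ht$ is nef. So $\Phi$ vanishes on
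$V$, and we are done.

If $r=2$, then $\Phi|_{\F}$ is a binary cubic form. Its discriminant has
degree 4 in the coefficients, and is a section of
$$(\det\F)^{-6}\otimes\OO_{\Y}(4N').$$
The degree of this line bundle on $\Ht$ is $2a-4|J|$, which is again
negative by (2.4.1). So the discriminant of $\Phi|_V$ is zero. Then
either $\Phi|_V=0$, or it has exactly one multiple root over an
algebraic closure of $K$. Such a root is Galois invariant, hence defined
over $K$. In both cases $\Phi$ has a nontrivial zero in $V\subset K^3$.
This completes the proof of Theorem~1. Corollary~1 follows from it and
Proposition~1.

\bs\bs
\centerline{\bf 3. Combinatorial consequences}

\bs\nin
{\bf 3.1.~The linking class.}
Let $\phi$ be a nonconstant cocycle, and
$\Si^{\phi}\subset S\subset\Si_3$. Let $P$ be the disjoint union of
$T^{\phi}$ and the set of pairs $i<i'$ such that $Z_i$ and $Z_{i'}$ meet
at a point $y\notin S$. Given any choice of the $s_i$, we attach to the
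elements of $P$ the numbers $\prod_{i\in I_y}s_i(y)$ and
$s_i(y)/s_{i'}(y)$ respectively. They do not depend on the vector
representing $y$.

These numbers belong to the group $\mu_3$ of cube roots of unity. This
is clear for the ratios. For $y\in T^{\phi}$, the initial forms satisfy
a relation $\sum_jc_j\bar f_j=0$ with $c_j\ne0$. Then
$s_i(y)^3=c_{j-1}/c_{j+1}$ for $j=\phi(i)$, and the product of these is
1.

Changing the $s_i$ multiplies the resulting element of $\mu_3^P$ by an
element in the image of a homomorphism $\mu_3^d\to\mu_3^P$, which
depends only on the lattice, $\phi$ and $S$. So we get a class
$$\lk_S(\phi)\in{\rm Coker}(\mu_3^d\to\mu_3^P),$$
and it is trivial if and only if $\phi$ is split off $S$. This is a
variant of the linking invariants of [AFG] and of W.~Cadegan-Schlieper,
see [Gu]. Their behavior under Galois conjugation suggests the
following.

\ms\nin
{\bf Lemma~3.2.} {\it If $(0.5)$ holds, every nonconstant cocycle $\phi$
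is split off $\Si^{\phi}$.}

\ms\nin
{\it Proof.} Take $S=\Si^{\phi}$, and regard $\lk_S(\phi)$ as a function
on $\RR$ with values in a fixed group of exponent 3. By the description
of $s_i^3$ in (1.1), the $s_i$ can be chosen locally so as to vary
continuously on $\RR$. So this function is constant on connected
components.

Applying $\sigma$ to the coefficients of the $s_i$, we get a choice of
cube roots for $(\sigma l_i)$. As $\sigma$ acts on $\mu_3$ by inversion,
the value of $\lk_S(\phi)$ at $(\sigma l_i)$ is the inverse of its value
at $(l_i)$. By (0.5) the two values coincide. So the class is killed by
2 and by 3, and is trivial.

\ms\nin
{\bf Lemma~3.3.} {\it If $(0.6)$ or $(0.7)$ holds, every nonconstant
cocycle $\phi$ satisfies $(0.4)$ with $S=\Si^{\phi}$.}

\ms\nin
{\it Proof.} Counting pairs of lines, we have
$\sum_ym_y(m_y-1)=d^2-d$. Hence
$$\aligned\textstyle\sum_{y\in\Si^{\phi}}m_y^2-3|T^{\phi}|
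&=\textstyle\sum_{y\in\Si^{\phi}}m_y(m_y-1)+
\sum_{y\in\Si^{\phi}\setminus T^{\phi}}m_y\\
&\le d^2-d-\textstyle\sum_{m\notin3\ZZ}m(m-1)n_m+
\sum_{k\ge2}3k\,n_{3k}.\endaligned$$
This proves the assertion under (0.6).

For (0.7) we first show that $m_y\le2d/3$ for any $y$. Otherwise the
number $e\ge1$ of lines missing $y$ satisfies $m_y>2e$. Call these the
outer lines. If a line through $y$ and an outer line have different
colors, their intersection lies on a second outer line. So at most $e-1$
lines through $y$ differ in color from a given outer line. It follows
that all outer lines have the same color. A line through $y$ of another
color would meet them at points where one color occurs once and another
does not occur, contradicting (1.1.1). So $\phi$ would be constant.

We can therefore apply Langer's inequality ([La], Prop.~11.3.1). It says
that $\sum_ym_y\ge d^2/3+d$ if all $m_y\le2d/3$, the sum being over the
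singular points. Equivalently,
$$\textstyle\sum_ym_y(m_y-2)\le\frac23d^2-2d.\leqno(3.3.1)$$
Set $e_y=\sum_jm_{j,y}m_{j+1,y}$. Counting pairs of lines of different
colors gives
$$\textstyle\sum_{y\in\Si^{\phi}}e_y=\sum_jd_jd_{j+1}\le\frac13d^2.
\leqno(3.3.2)$$
For $y\in\Si^{\phi}$ we have $e_y\ge2m_y-3$. Indeed, if three colors
occur at $y$, add the inequalities $(m_{j,y}-1)(m_{j+1,y}-1)\ge0$. If
two colors occur, with multiplicities $k,k'$, then $k,k'\ge3$ by
(1.1.1), and $(k-2)(k'-2)\ge1$. Adding (3.3.1) and (3.3.2), we thus get
$\sum_{y\in\Si^{\phi}}(m_y^2-3)\le d^2-2d$, that is,
$$\textstyle\sum_{y\in\Si^{\phi}}m_y^2-3|T^{\phi}|\le
d^2-2d+3\,|\Si^{\phi}\setminus T^{\phi}|.\leqno(3.3.3)$$
Under (0.7) the right-hand side is less than $d^2$.

\ms\nin
{\bf 3.4.~Proofs of Theorem~2 and Corollary~2.}
By Lemmas (3.2--3) and Theorem~1(i), all the $3^{\beta_3+1}-3$
nonconstant cocycles are solvable. So Proposition~1 gives (0.1). The
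eigenvalue 1 has multiplicity $d-1$, and any eigenvalue has order
dividing $d$. This order is at most 5 by [XYZ], Th.~1.6. So (0.8)
follows if $d$ is prime to 10, and Theorem~2 is proved.

If the $l_i$ are real, (0.5) holds for the complex conjugation.
Melchior's inequality [Me] states that
$n_2\ge3+\sum_{m\ge4}(m-3)n_m$. As $m\le2(m-3)$ for $m\ge6$, we get
$\sum_{k\ge2}3k\,n_{3k}<2n_2$. So (0.6) holds, and Theorem~2 applies.
In the real case the eigenvalues have order at most 4 by [XYZ],
Th.~1.8. Those of order 2 and 4 do not occur if $d$ is odd. Nor do they
occur if $\sum_{k\ge2}(2k)^2n_{2k}<d^2$, by [XYZ], Th.~1.5 with all
weights equal to 1. This proves Corollary~2.

\bs\bs
\centerline{\bf 4. Example and Remarks}

\bs\nin
{\bf Example~4.1.}
The following family, considered in [PS2], shows that the $g_j$ cannot
be taken constant. Let $r=3k+1$ with $k\ge1$, and
$$f_0=x(y^r-z^r),\qquad f_1=y(z^r-x^r),\qquad f_2=z(x^r-y^r),$$
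where $x,y,z$ now denote coordinates. Here $d=3r+3$, $n_2=3r$,
$n_3=r^2$ and $n_{r+2}=3$. The factorization defines a cocycle. It is
not a net, since the $m_{j,y}$ are $r,1,1$ at the coordinate points. The
lines are defined over the $r$-th cyclotomic field, which does not
contain $\sqrt{-3}$, and (0.6), (0.7) both hold. So Theorem~2 applies,
although the multiplicities are unbounded. The two sides of (0.4) are
$12r^2+12r+12$ and $12r^2+18r+9$. A solution of (0.2) is
$(x^k,y^k,z^k)$.

\ms\nin
{\bf Remarks~4.2.}
(i) If (0.1) fails, some nonconstant cocycle either violates (0.4) for
$S=\Si^{\phi}$, or has a nontrivial linking class. In the first case
both (0.6) and (0.7) fail. Then $d\ge27$, since (3.3.1) gives
$24\sum_{k\ge2}n_{3k}\le\frac23d^2-2d$. In the second case the connected
component of $\RR$ is not stable by complex conjugation, and the field
of definition of each of its points contains $\sqrt{-3}$. We know no
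cocycle of either kind, and we have not been able to exclude them.

\ms
(ii) Suppose two arrangements with the same lattice have different
$b_1(F_f)_{\theta}$, and that the lattice satisfies the hypothesis of
Corollary~1. Then they are already distinguished by the vanishing of one
of the classes $\lk_{\Si_3}(\phi)$. This gives a way to look for such a
pair without calculating any linear system.

\ms
(iii) The freedom in the choice of $S$ is useful. For
$f=(x^3-y^3)(y^3-z^3)(z^3-x^3)$ we have $|\Si_3|=12$, and
$|\Si^{\phi}|=|T^{\phi}|=9$ for each nonconstant cocycle. So (0.4) holds
for $S=\Si^{\phi}$, while its two sides are equal for $S=\Si_3$.

\ms
(iv) Lemma~(3.2) depends on the fact that $\sigma$ fixes no nontrivial
cube root of unity. There is no such argument for square roots. This
agrees with Yoshinaga's real arrangement [Yo], for which the analogue of
(0.1) at the prime 2 fails.

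\end{document}
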